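# A one-argument proof that uo-convergence passes to and from regular sublattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Troitsky and Xanthos proved that a sublattice of an Archimedean vector lattice is regular if and only if its unbounded order convergence agrees with that of the ambient lattice. We give a short proof from the definitions. Testing a net against its own terms makes passage *to* the sublattice and passage *from* it two cases of one statement. That statement follows from one use of the Archimedean property and one inequality.

## 1. Introduction

The following is the central theorem of Gao, Troitsky and Xanthos [GTX, Theorem 3.2]. Their applications to AL-representations and to the Komlós and Banach–Saks properties are built on it.

**Theorem 1.** *Let $Y$ be a sublattice of an Archimedean vector lattice $X$. The following are equivalent.*

1. *$Y$ is regular in $X$.*
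2. *For every net $(y_\alpha)$ in $Y$, if $y_\alpha\xrightarrow{uo}0$ in $Y$, then $y_\alpha\xrightarrow{uo}0$ in $X$.*
3. *For every net $(y_\alpha)$ in $Y$, $y_\alpha\xrightarrow{uo}0$ in $Y$ if and only if $y_\alpha\xrightarrow{uo}0$ in $X$.*

The substance is (1)⇒(3), which appears to contain two different difficulties. Going down from $X$ to $Y$, one must replace dominating vectors in $X$ by dominating vectors in $Y$. Going up from $Y$ to $X$, one must handle test vectors $u\in X_+$ that no element of $Y$ dominates.

### Earlier proofs

The proof in [GTX] treats the two difficulties separately, using Dedekind completions.

- Going down uses the Abramovich–Sirotkin theorem [AS] that order convergence in $X$ agrees with that in the completion $X^\delta$. It also uses an extension theorem for order continuous operators to embed $Y^\delta$ regularly in $X^\delta$. See [GTX, 2.7–2.12].
- Going up uses these results, the ideal generated by $Y$ in $X^\delta$, and the previously known case of an ideal in a Dedekind complete lattice [GX, Lemma 3.4].

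Bilokopytov [B] points out that the theorem goes back to Papangelou's work on lattice-ordered groups [P1, P2]. He gives a modification of Papangelou's proof, which he describes as shorter and more direct than those in [AS] and [GTX]. I know of no later simplification. The tool developed in [B] for enlarging a set of test vectors is that, for a positive net $(x_\alpha)$, the set $\{h:|h|\wedge x_\alpha\to0\}$ is a closed ideal. Closedness rests on an iterated-limit property of the convergence, called idempotency [B, Propositions 2.4 and 3.1].

### What is new

We prove both directions at once, through the following criterion.

**Proposition 2.** *Let $E$ be an Archimedean regular sublattice of a vector lattice $X$, and let $(x_\alpha)$ be a net in $E$. Then $x_\alpha\xrightarrow{uo}0$ in $E$ if and only if*

$$
\text{for every fixed }\beta,\qquad |x_\alpha|\wedge|x_\beta|\xrightarrow{\ o\ }0\ \text{ in }X. \tag{$*$}
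$$

Condition $(*)$ does not mention $E$. Taking $E=Y$ and then $E=X$ therefore gives (1)⇒(3).

The contribution is this reduction together with the direct proof of Proposition 2. The proof uses no completion, extension theorem, ideal, band, disjoint complement or infinite distributive law. It needs no preliminary theorem on order bounded nets and no lemma on enlarging the set of test vectors. It invokes no result from the literature.

For Archimedean $X$, the statement of Proposition 2 can also be deduced from Theorem 1 and the closed-ideal result above. Thus the novelty lies in the proof.

Two ideas in Step 1 below are classical. The property established there, which can be written $v=\sup_{\alpha\ge\alpha_0}(v\wedge z_\alpha)$, appears in Papangelou's definition of $\alpha$-convergence [P2]. Repeatedly lowering an upper bound is the standard Archimedean argument; compare [LZ, Theorem 22.5]. My account of the Papangelou–Bilokopytov approach relies on the introduction and Sections 2–3 of [B] and the abstract of [P2]. I have not compared their proofs of Theorem 1 with mine line by line.

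## 2. Definitions

Sublattices are vector sublattices. A sublattice $E$ of $X$ is *regular* if every nonempty subset of $E$ that has an infimum in $E$ has the same infimum in $X$. By translation, it suffices to consider sets with infimum $0$.

A vector lattice is *Archimedean* if $nw\le u$ for all $n\in\mathbb N$ implies $w\le0$.

Let $(z_\alpha)$ be a net in $E_+$. Call $d\in E$ a *tail bound* of the net if there is $\alpha_0$ such that $z_\alpha\le d$ for all $\alpha\ge\alpha_0$. By definition [GTX, Definition 2.1], $z_\alpha\xrightarrow{o}0$ in $E$ if some net of tail bounds decreases to $0$ in $E$. Equivalently,

> $z_\alpha\xrightarrow{o}0$ in $E$ if and only if its tail bounds in $E$ form a nonempty set with infimum $0$ in $E$.

This standard reformulation is immediate. Tail bounds are positive, which gives "only if". They are closed under $\wedge$, so they form a decreasing net indexed by themselves, which gives "if".

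For an arbitrary net in $E$, $x_\alpha\xrightarrow{o}0$ means $|x_\alpha|\xrightarrow{o}0$. Finally, $x_\alpha\xrightarrow{uo}0$ in $E$ means that $|x_\alpha|\wedge u\xrightarrow{o}0$ in $E$ for every $u\in E_+$.

## 3. The proof

**Proof of Proposition 2.** If $x_\alpha\xrightarrow{uo}0$ in $E$, then for each $\beta$ we have $|x_\alpha|\wedge|x_\beta|\xrightarrow{o}0$ in $E$, and hence in $X$ by regularity.

Conversely, assume $(*)$. Fix $u\in E_+$ and put $z_\alpha=|x_\alpha|\wedge u$, so that $u$ is a tail bound of $(z_\alpha)$. Let $v\in E$ lie below every tail bound of $(z_\alpha)$ in $E$. We must show that $v\le0$. Put

$$
s_\alpha=(v\vee z_\alpha)-z_\alpha\in E_+ .
$$

*Step 1: every tail of $(s_\alpha)$ has infimum $0$ in $E$, and hence in $X$ by regularity.*

Suppose that $w\in E$ and $w\le s_\alpha$ for all $\alpha\ge\alpha_0$. If $d\in E$ is an upper bound of $\{z_\alpha:\alpha\ge\alpha_0\}$, then $v\le d$, so

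$$
z_\alpha+w\le v\vee z_\alpha\le d\qquad(\alpha\ge\alpha_0).
$$

Thus $d-w$ is an upper bound of the same set. Starting from $d=u$, we get $u-nw\ge z_{\alpha_0}\ge0$ for all $n$. Since $E$ is Archimedean, $w\le0$.

*Step 2: $v\le0$.*

For every $\alpha$ we have $v-s_\alpha\le z_\alpha\le|x_\alpha|$ and $s_\alpha\ge0$. Therefore

$$
v-s_\alpha-s_\beta\le|x_\alpha|\wedge|x_\beta|\qquad\text{for all }\alpha,\beta .
$$

Fix $\beta$, and let $e\in X$ be a tail bound of $(|x_\alpha|\wedge|x_\beta|)_\alpha$. Then $v-s_\beta-e\le s_\alpha$ for all $\alpha$ in a tail, so $v-s_\beta\le e$ by Step 1. By $(*)$, these vectors $e$ have infimum $0$ in $X$, so $v\le s_\beta$. This holds for every $\beta$, and Step 1 gives $v\le0$. ∎

**Proof of Theorem 1.**

(1)⇒(3). Both $Y$ and $X$ are Archimedean regular sublattices of $X$. By Proposition 2, uo-convergence of $(y_\alpha)$ to $0$ in either one is equivalent to the same condition $(*)$.

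(3)⇒(2) is trivial.

(2)⇒(1). Let $A\subseteq Y$ be nonempty with infimum $0$ in $Y$. The finite infima of elements of $A$ form a net $y_\alpha\downarrow0$ in $Y$. This net is uo-null in $Y$, and hence in $X$. If $x\in X$ is a lower bound of $A$, then $x\le y_\alpha\wedge x^+\xrightarrow{o}0$ in $X$, so $x\le0$. Thus $A$ has infimum $0$ in $X$. ∎

## 4. Complements

The proof of Theorem 1 is complete, and nothing in this section is needed for it.

### Other known results from the same argument

**Corollary 3.** *Let $X$ be an Archimedean vector lattice.*

(a) [GTX, Corollary 2.12] *If $Y$ is regular in $X$, then a net that is order bounded in $Y$ is order null in $Y$ if and only if it is order null in $X$.*

(b) [GTX, Corollary 3.6] *Every disjoint sequence in $X$ is uo-null.*

(c) [B] *An order continuous lattice homomorphism $T$ from a vector lattice into $X$ maps uo-null nets to uo-null nets.*

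(d) [GTX, Corollary 3.5] *If $h\in X_+$ is a weak unit and $|x_\alpha|\wedge h\xrightarrow{o}0$, then $x_\alpha\xrightarrow{uo}0$.*

*Proof.* (a) If $|y_\alpha|\le u\in Y$ for all $\alpha$, then $|y_\alpha|\wedge u=|y_\alpha|$. So in either lattice the net is order null exactly when it is uo-null. Apply Theorem 1.

(b) We have $|x_n|\wedge|x_m|=0$ for $n>m$, so $(*)$ holds. Apply Proposition 2 with $E=X$.

(c) If $x_\alpha\xrightarrow{uo}0$, then $|Tx_\alpha|\wedge|Tx_\beta|=T(|x_\alpha|\wedge|x_\beta|)\xrightarrow{o}0$ for each $\beta$. Apply Proposition 2 with $E=X$.

(d) Take $E=X$ and $u,v,s_\alpha$ as in the proof of Proposition 2. Since tail bounds are positive, we may take $v\ge0$. Step 1 did not use $(*)$, so it still applies. We have

$$
(v\wedge h)-s_\alpha\le|x_\alpha|\wedge h .
$$

By Step 1, $v\wedge h$ lies below every tail bound of $(|x_\alpha|\wedge h)$. Hence $v\wedge h=0$, and so $v=0$ because $h$ is a weak unit. ∎

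In [GTX], part (a) is the main ingredient in the proof of Theorem 1. Here it is a consequence.

### The hypotheses

Section 3 uses only addition, subtraction and lattice operations. It therefore applies verbatim to abelian lattice-ordered groups, which is Papangelou's setting.

In Proposition 2, only $E$ has to be Archimedean. That assumption cannot be dropped, and without it both directions of Theorem 1(3) can fail.

**Example 4.** Order $H=\mathbb R\times\ell_\infty$ lexicographically: $(t,x)\ge0$ if $t>0$, or if $t=0$ and $x\ge0$. Let $c_{00}$ be the space of finitely supported sequences, with unit vectors $e_n$. Consider

$$
F=\{0\}\times c_{00}\ \subseteq\ G=\mathbb R\times c_{00}\ \subseteq\ H,\qquad y_n=(0,e_n).
$$

Both inclusions are regular. Indeed, let $A$ be a nonempty subset of $F$ or of $G$ with infimum $0$ there. Then $A\cap F$ is nonempty and has coordinatewise infimum $0$, since otherwise some $\varepsilon y_k$ with $\varepsilon>0$ would be a lower bound of $A$. It follows that $A$ has infimum $0$ in $H$, and hence also in $G$.

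The sequence $(y_n)$ is disjoint, so it satisfies $(*)$. It is uo-null in $F$ by Corollary 3(b). It is order null in $H$, because $0\le y_n\le(0,\chi_{\{k\,:\,k\ge n\}})\downarrow0$.

In $G$, however, $y_n\wedge(1,0)=y_n$. Every tail bound of $(y_n)$ in $G$ has a strictly positive first coordinate, and so dominates $y_1>0$. Thus $(y_n)$ is not uo-null in $G$. Uo-convergence passes neither up from $F$ to $G$ nor down from $H$ to $G$.
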